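\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the averaging principle]{A short proof of the averaging principle for diffusions with a fast Hamiltonian drift}
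\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar diffusion with an accelerated Hamiltonian drift. According to a theorem of Barret and von Renesse, its projection on the space of connected level sets converges in law to the process of a projected Dirichlet form. We give a short proof, based on an energy estimate for the resolvent and on Laplace transforms in time. The statement needs a correction, and we prove it in all the cases where it is true. The projection always converges. Its limit is the announced one if no connected level set has positive area, and is a different one if the Hamiltonian is constant on an open set.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the averaging principle of Barret and von Renesse \cite[Theorem 3.11]{BvR}. It concerns the diffusion in $\R^2$
\begin{equation}\label{eq:sde}
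\dd Y_t=\frac1\al v(Y_t)\,\dd t-e(Y_t)\,\dd t+\sqrt{2\e}\,\dd B_t,
\qquad v=(-\partial_2H,\partial_1H),
\end{equation}
where $\e>0$ is fixed and $\al\to0$. The fast field $v$ moves $Y$ along the level curves of $H$, and it drops out of It\^o's formula for any function which is constant on these curves. The slow variable is therefore $\pi(Y)$, where $\pi$ is the projection onto the space $\G$ of connected level sets of $H$. The theorem says that $\pi(Y)$ converges in law, and that the Dirichlet form $\cE$ of the limit is the form of $Y$ restricted to the space $H^1(\G)$ of Sobolev functions which factor through $\pi$.

\medskip

For non-degenerate Hamiltonians, the convergence is due to Freidlin and Wentzell \cite{FW94,FW12}, who use a martingale problem and estimates near the separatrices. The argument of \cite{BvR} goes through the Mosco-convergence of non-symmetric forms. Barret and Raimond \cite{BR} pointed out that it is incomplete, and proved a corrected statement in which $\pi$ must determine the ergodic measures of the flow. They develop a convergence theory for forms on varying spaces, and obtain the regularity of $\cE$ from a study of weighted Sobolev spaces on graphs. For reversible diffusions on a compact manifold, Franke and Sheu \cite{FS} find the limit of the resolvents by a spectral method, and then construct a state space and a Hunt process for it.

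Our proof needs no convergence of forms or semigroups, no construction of a Hunt process and no description of $\G$ as a graph. It has four steps.
\begin{enumerate}
\item Countably many explicit $C^2$ first integrals embed $\G$ in $\R^{\mathbb N}$. Tightness follows from It\^o's formula.
\item The resolvents of $Y$ are bounded in $H^1$, and their weak limit solves a Lax--Milgram problem in the space $V=\{u\in H^1: v\cdot\nabla u=0\}$.
\item The Laplace transforms in time of the finite dimensional marginals are products of resolvents. Hence they converge, and they determine the limit.
\item If no connected level set has positive area, then $V=H^1(\G)$.
\end{enumerate}
The idea of the second step is well known for elliptic and parabolic problems with a large drift. We take it from Berestycki, Hamel and Nadirashvili \cite{BHN} and Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}, and the limiting resolvent is the one found in \cite{FS}. The use of It\^o's formula for tightness goes back to \cite{FW12}. The simplification comes mainly from the third step, where a standard device produces the limiting process directly from weak limits of resolvents.

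\medskip

The assumptions of \cite{BvR} allow level sets of positive area, and in that generality the statement is false. We prove that it holds \emph{if and only if} $V=H^1(\G)$, and that this fails whenever $H$ is constant on an open set. (In the proof of \cite[Theorem 3.6]{BvR}, a weak limit is taken to be a function on $\G$, although it has only been tested against such functions.) The special role of flat regions is known from the work of Sowers \cite{Sow}, where they are not collapsed in the limiting state space. The process $\pi(Y)$ converges in every case, and we give a formula for its limit.

\medskip

Section \ref{sec:setting} introduces the assumptions, the orbit space and the projected form. In Section \ref{sec:conv} we state the theorem and carry out the first three steps. The fourth is Proposition \ref{prop:V}, and it completes the proof of the averaging principle. The rest of Section \ref{sec:iden} shows that the condition $V=H^1(\G)$ is necessary, and recovers the gluing conditions. Section \ref{sec:general} deals with higher dimensions.

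\section{The two dimensional setting}\label{sec:setting}

\subsection{Assumptions and bilinear form}

\begin{assumption}\label{ass}
The vector field $e$ is $C^1$ and bounded. The function $H$ is $C^2$, has bounded second derivatives and tends to $+\infty$ at infinity. The function $h$ is $C^2$, positive and constant on the connected level sets of $H$, and $F=e+\e\nabla h/h$ is bounded.
\end{assumption}

\begin{remark}
These are Assumptions 2.1 and 2.3 of \cite{BvR}, without their two conditions on $\nabla\cdot(hF)$. In particular $h=1$ is always allowed. We read ``compact level sets'' as compactness of the sets $\{H\le r\}$, which is how the hypothesis is used there.
\end{remark}

Equation \eqref{eq:sde} has a unique global solution, which depends continuously on its starting point. We denote by $L_\al=\al^{-1}v\cdot\nabla-e\cdot\nabla+\e\Delta$ its generator.

Let $\dd\mu=h\,\dd x$. We write $\bra{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\mu)$, and $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$ for the norm of $H^1(\mu)$. Since $\nabla\cdot(hv)=0$, the flow $\theta_t$ of $v$ preserves $\mu$, and
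\begin{equation}\label{eq:skew}
\bra{v\cdot\nabla u,w}=-\bra{u,v\cdot\nabla w}
\end{equation}
for $u,w\in H^1(\mu)$ with $w$ compactly supported. We define on $H^1(\mu)$ the bounded forms
\[
E(u,w)=\int\big(\e\nabla u\cdot\nabla w+(F\cdot\nabla u)\,w\big)\dd\mu,
\qquad E^\la(u,w)=E(u,w)+\la\bra{u,w}.
\]
An integration by parts gives, for $u\in C^2_c$,
\begin{equation}\label{eq:ibp}
\bra{(\la-L_\al)u,w}=E^\la(u,w)-\al^{-1}\bra{v\cdot\nabla u,w}.
\end{equation}
From now on $\la>\la_0=\frac12(\e+\|F\|_\infty^2/\e)$. By Young's inequality,
\begin{equation}\label{eq:coercive}
E^\la(u,u)\ge\tfrac\e2\|u\|_{H^1}^2 .
\end{equation}

\subsection{Orbit space}

Let $C(x)$ be the connected level set of $H$ through $x$. Let $\G$ be the set of connected level sets, with the quotient topology, and $\pi:\R^2\to\G$ the projection. This is the finest topology for which $\pi$ is continuous, so it gives the strongest convergence statement. We identify a function $f$ on $\G$ with $f\circ\pi$.

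For a bounded open interval $I\ni H(x)$, let $U_I(x)$ be the connected component of $x$ in $H^{-1}(I)$. As $I$ shrinks to $H(x)$, the sets $\overline{U_I(x)}$ are compact, connected and decreasing. Their intersection is thus connected, and equals $C(x)$. Hence
\begin{equation}\label{eq:sep}
C(y)\ne C(x)\quad\Longrightarrow\quad C(y)\cap\overline{U_I(x)}=\varnothing\ \text{ for $I$ short enough.}
\end{equation}

\begin{lemma}\label{lem:embed}
There are functions $(\phi_j)_{j\ge0}$ on $\G$, of class $C^2$ on $\R^2$ with bounded first and second derivatives, such that $\phi_0\to+\infty$ at infinity and $\phi=(\phi_j)$ is a homeomorphism from $\G$ onto a closed subset of $\R^{\mathbb N}$.
\end{lemma}

\begin{proof}
We may assume that $H\ge0$. If $K>0$ bounds its Hessian, Taylor's formula gives $0\le H(x-\nabla H(x)/K)\le H(x)-|\nabla H(x)|^2/2K$. So $|\nabla H|^2\le2KH$, and $\phi_0=\sqrt{1+H}$ has bounded first and second derivatives.

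For each interval $I$ with rational ends, choose $\psi_I\in C_c^\infty(I)$ equal to $1$ on the middle third of $I$. Let $(\phi_j)_{j\ge1}$ list the functions $\psi_I(H)\1_U$, where $U$ is a component of $H^{-1}(I)$. They vanish near $\partial U$, so they are in $C^2_c$, and by \eqref{eq:sep} they separate the points of $\G$. Thus $\phi$ is continuous and injective. It is proper because of $\phi_0$, and therefore closed.
\end{proof}

In particular $\G$ is a locally compact Polish space, and $C_c(\G)\subset C_c(\R^2)$. We fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$, and set $\chi_k=\chi(\phi_0/k)\in C_c(\G)$. Since $|\nabla\chi_k|=O(1/k)$, we have $\chi_kw\to w$ in $H^1(\mu)$ for every $w\in H^1(\mu)$.

\subsection{Projected form}

Let $L^2(\G)$ be the space of the elements of $L^2(\mu)$ having a representative which is constant on connected level sets. It coincides with $L^2(\G,\pi_*\mu)$. Indeed, by Lusin's theorem such a representative is continuous on compact sets $K_j$ which cover almost all the plane, and the induced function on $\G$ is continuous on the sets $\pi(K_j)$. We define two closed subspaces of $H^1(\mu)$:
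\[
H^1(\G)=H^1(\mu)\cap L^2(\G),\qquad V=\{u\in H^1(\mu): v\cdot\nabla u=0\text{ a.e.}\}.
\]
We have $H^1(\G)\subset V$. To see this, note that $u\in H^1(\G)$ is invariant under the flow, differentiate $\bra{u,w\circ\theta_t}=\bra{u,w}$ at $t=0$ for $w\in C^1_c$, and use \eqref{eq:skew}.

By \eqref{eq:coercive} and the Lax--Milgram theorem, for $f\in L^2(\mu)$ there are unique elements $G_\la f\in V$ and $\cG_\la f\in H^1(\G)$ such that
\begin{equation}\label{eq:LM}
E^\la(G_\la f,w)=\bra{f,w}\quad(w\in V),\qquad
E^\la(\cG_\la f,w)=\bra{f,w}\quad(w\in H^1(\G)).
\end{equation}

The projected form $\cE$ of \cite{BvR} is the restriction of $E$ to $H^1(\G)$, as \eqref{eq:ibp} shows. Its domain is dense in $L^2(\G)$: by the Stone--Weierstrass theorem, the functions $\chi_kp$, with $p$ a polynomial in the $\phi_j$, are already dense. So $\cE$ has a strongly continuous semigroup $(T_t)$ on $L^2(\G)$, with $\|T_t\|\le \exp(\la_0t)$, whose Laplace transform is $\cG_\la$ \cite[Theorems I.1.12 and I.2.8]{MR}.

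For $f_0,\dots,f_N\in C_c(\G)$, a $\G$-valued process $Z$ and $s\in\R_+^N$, we set
\[
\Theta_Z(s)=\Ex\big[f_0(Z_0)f_1(Z_{s_1})\cdots f_N(Z_{s_1+\dots+s_N})\big].
\]

\begin{definition}\label{def:Z}
A continuous process $Z$ is \emph{associated to $\cE$}, with initial density $g\in L^2(\G)$, if for all $N$, $f_0,\dots,f_N$ and $s$,
\begin{equation}\label{eq:fdd}
\Theta_Z(s)=\big\langle g,\,f_0\,T_{s_1}(f_1\cdots T_{s_N}f_N)\big\rangle .
\end{equation}
\end{definition}

This determines the law of $Z$. A Hunt process of $\cE$ started from $g\,\dd\pi_*\mu$ satisfies \eqref{eq:fdd}, so this law is the limit announced in \cite{BvR}. We do not assume that such a process exists.

\section{Convergence of the process}\label{sec:conv}

Let $\al_n\to0$. Let $g_n\in L^2(\mu)$ and $g\in L^2(\G)$ be probability densities with respect to $\mu$, such that $g_n\to g$ weakly in $L^2(\mu)$. We denote by $Y^n$ the solution of \eqref{eq:sde} with $\al=\al_n$ and initial law $g_n\dd\mu$, and we set $Z^n=\pi(Y^n)$.

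\begin{theorem}\label{th:main}
Under Assumptions \ref{ass}, the following holds.
\begin{enumerate}
\item $Z^n$ converges in law in $C(\R_+;\G)$ to a process $Z$, characterized by
\begin{equation}\label{eq:laplace}
\int_{\R_+^N}\exp\Big(-\sum_i\la_is_i\Big)\Theta_Z(s)\,\dd s
=\big\langle g,\,f_0\,G_{\la_1}(f_1\cdots G_{\la_N}f_N)\big\rangle
\end{equation}
for all $N$, all $f_0,\dots,f_N\in C_c(\G)$ and all $\la_i>\la_0$.
\item $Z$ is associated to $\cE$ for every $g$ if and only if $V=H^1(\G)$.
\item $V=H^1(\G)$ if no connected level set has positive area, and $V\ne H^1(\G)$ if one of them has an interior point.
\end{enumerate}
\end{theorem}

In this section we prove (1) and the ``if'' part of (2).

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
The laws of the processes $Z^n$ are tight in $C(\R_+;\G)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:embed}, $C(\R_+;\G)$ is a closed subset of $C(\R_+;\R)^{\mathbb N}$, so it is enough to consider each $\phi_j(Y^n)$. Since $v\cdot\nabla\phi_j=0$,
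\[
\dd\phi_j(Y^n_t)=(\e\Delta\phi_j-e\cdot\nabla\phi_j)(Y^n_t)\,\dd t+\sqrt{2\e}\,\nabla\phi_j(Y^n_t)\cdot\dd B_t .
\]
The coefficients are bounded, so $\Ex|\phi_j(Y^n_t)-\phi_j(Y^n_s)|^4\le c_j|t-s|^2$ for $|t-s|\le1$, uniformly in $n$. The initial laws are tight, because $\bra{g_n,\chi_k}\to\bra{g,\chi_k}$, which is close to $1$ for large $k$. Kolmogorov's criterion applies.
\end{proof}

\subsection{Convergence of the resolvents}

Let $R^\al_\la f(x)=\Ex_x\int_0^\infty \exp(-\la t)f(Y_t)\,\dd t$.

\begin{lemma}\label{lem:energy}
For $f\in C_c(\R^2)$, the function $u=R^\al_\la f$ is continuous and satisfies $\|u\|_{H^1}\le\frac2\e\|f\|$. For every compactly supported $w\in H^1(\mu)$,
\begin{equation}\label{eq:weak}
E^\la(u,w)-\al^{-1}\bra{v\cdot\nabla u,w}=\bra{f,w}.
\end{equation}
\end{lemma}

\begin{proof}
The continuity of $u$ comes from that of $Y$ in its starting point. Let $f_k\in C_c^\infty$ converge to $f$ uniformly and in $L^2(\mu)$, and let $D_k$ be the disc of radius $k$ centred at $0$. The operator $L_\al$ is uniformly elliptic with H\"older coefficients on $\overline{D_k}$. Hence $(\la-L_\al)u_k=f_k$ has a solution $u_k\in C^2(\overline{D_k})$ which vanishes on $\partial D_k$ \cite[Theorem 6.14]{GT}. We extend it by $0$. If $\tau_k$ is the exit time from $D_k$, It\^o's formula gives
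\[
u_k(x)=\Ex_x\int_0^{\tau_k}\exp(-\la t)f_k(Y_t)\,\dd t ,
\]
so $u_k\to u$ pointwise and boundedly.

Integrating by parts as in \eqref{eq:ibp}, we see that $u_k$ and $f_k$ satisfy \eqref{eq:weak} for $w\in H^1_0(D_k)$. For $w=u_k$, the term in $\al^{-1}$ vanishes by \eqref{eq:skew}, and \eqref{eq:coercive} gives $\|u_k\|_{H^1}\le\frac2\e\|f_k\|$. Therefore $u_k\to u$ weakly in $H^1(\mu)$, and the bound and the equation pass to the limit.
\end{proof}

\begin{proposition}\label{prop:res}
If $f_n\in C_c(\R^2)$ converges to $f$ in $L^2(\mu)$, then $R^{\al_n}_\la f_n\to G_\la f$ weakly in $H^1(\mu)$, and hence strongly in $L^2$ on compact sets.
\end{proposition}

\begin{proof}
The sequence $u_n=R^{\al_n}_\la f_n$ is bounded in $H^1(\mu)$. Let $u$ be a weak limit point. Multiplying \eqref{eq:weak} by $\al_n$ and letting $n\to\infty$, we get $v\cdot\nabla u=0$, that is $u\in V$.

Now let $w\in V$, and test \eqref{eq:weak} against $\chi_kw\in V$. The term in $\al_n^{-1}$ vanishes by \eqref{eq:skew}, so $E^\la(u,\chi_kw)=\bra{f,\chi_kw}$. Letting $k\to\infty$ gives $u=G_\la f$. The last assertion is Rellich's theorem.
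\end{proof}

\subsection{Convergence in law}

\begin{proof}[Proof of Theorem \ref{th:main} (1), and of the ``if'' part of (2)]
By the Markov property of $Y^n$,
\begin{equation}\label{eq:laplacen}
\int_{\R_+^N}\exp\Big(-\sum_i\la_is_i\Big)\Theta_{Z^n}(s)\,\dd s
=\big\langle g_n,\,f_0\,R^{\al_n}_{\la_1}(f_1\cdots R^{\al_n}_{\la_N}f_N)\big\rangle .
\end{equation}
We apply Proposition \ref{prop:res} $N$ times, starting from the right. Each multiplication by $f_i$ yields a sequence in $C_c(\R^2)$ which converges strongly in $L^2(\mu)$. Since $g_n\to g$ weakly, the right-hand side of \eqref{eq:laplacen} tends to that of \eqref{eq:laplace}.

The left-hand side of \eqref{eq:laplacen} is the expectation of a bounded continuous functional of the path. So every limit point $Z$ of $(Z^n)$ satisfies \eqref{eq:laplace}. The function $\Theta_Z$ is bounded and continuous, hence determined by its Laplace transform. The limit point is thus unique in law, and (1) follows from Proposition \ref{prop:tight}.

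If $V=H^1(\G)$, then $G_\la=\cG_\la$. Equation \eqref{eq:laplace} then says that the two sides of \eqref{eq:fdd}, which are continuous in $s$, have the same Laplace transform. So they are equal.
\end{proof}

\begin{remark}
When $V=H^1(\G)$, the function paired with $g$ in \eqref{eq:laplace} lies in $L^2(\G)$. It is then enough that $(g_n)$ be bounded in $L^2(\mu)$ and converge to $g$ against $L^2(\G)$, which is the weak convergence of \cite[Definition 3.3]{BvR}.
\end{remark}

\section{Identification of the limiting process}\label{sec:iden}

\subsection{First integrals}

Let $M$ be the union of the connected level sets of positive area. There are at most countably many of them.

\begin{proposition}\label{prop:V}
If $u\in V$, then $u\1_{M^c}\in L^2(\G)$. In particular $V=H^1(\G)$ when $M$ is empty.
\end{proposition}

We use three classical facts. The critical values of a $C^2$ function on $\R^2$ form a null set \cite{Sard}. For Borel $\rho\ge0$ we have the coarea formula $\int\rho|\nabla H|\,\dd x=\int_\R\int_{\{H=c\}}\rho\,\dd l\,\dd c$ \cite{EG}. Each component of the complement of a compact connected subset of the plane has a connected boundary \cite[\S57]{Kur}. The first step below is an argument of Fuglede \cite{Fug}, and the remark on crosses is an easy case of Moore's triod theorem \cite{Moo}.

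\begin{proof}
\emph{Step 1.} Take Borel versions of $u$ and $\nabla u$ with $v\cdot\nabla u=0$ everywhere, and smooth functions $u_j$ with $\sum_j\|u_j-u\|_{H^1}<\infty$. Then
\[
\rho=\sum_j\big(|u_j-u|+|\nabla u_j-\nabla u|\big)\in L^2(\mu).
\]
On a compact $C^1$ curve on which $\rho$ is integrable, $(u_j)$ is a Cauchy sequence in $W^{1,1}$, so it converges uniformly. If this is a regular level curve, the tangential derivative of $u_j$ is bounded by $|\nabla u_j-\nabla u|$, so the limit is constant. We replace $u$ by $\lim u_j$ wherever this limit exists.

By Sard's theorem and the coarea formula, almost every $c$ is \emph{good}, in the sense that $\{H=c\}$ is a finite union of regular closed curves, on each of which $u$ is constant. By the coarea formula again, $H(x)$ is good for almost every non-critical point $x$. If the critical set of $H$ is negligible, as it is in \cite{FW12}, the proof ends here.

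\emph{Step 2.} By Fubini's theorem and Step 1, $u$ is continuous on almost every horizontal line and almost every vertical line. Say that $x$ carries a \emph{cross} if $H$ is constant on a horizontal and on a vertical segment centred at $x$. Two crosses meet if their arms are longer than $1/j$ and their centres are closer than $1/j$. So all the crosses lie in countably many connected level sets.

Let $X$ be the set of points which carry no cross, and such that $u$ is continuous on the horizontal and on the vertical line through them. It is enough to show that $u$ is constant on $C\cap X$ for all but countably many $C\in\G$, since each discarded level set is negligible or contained in $M$.

Fix a countable dense set of good values, and let $\mathcal C$ be the countable family of their level curves. Suppose that $x,y\in C\cap X$ and $u(x)<q<u(y)$, with $q$ rational. As $x$ carries no cross, it lies on a segment on which $u<q$ and $H$ is not constant. This segment meets a curve $\gamma\in\mathcal C$, and $u<q$ on $\gamma$. In the same way $y$ is joined to a curve $\gamma'\in\mathcal C$ within $\{u>q\}$. We claim that the triple $(q,\gamma,\gamma')$ determines $C$, which will finish the proof.

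If $C(x_1)\ne C(x_2)$ had the same triple, each of the sets $\{u<q\}$ and $\{u>q\}$ would contain a connected set meeting both $C(x_1)$ and $C(x_2)$. By \eqref{eq:sep}, there is an interval $I$ with good ends such that $\overline{U_I(x_1)}$ misses $C(x_2)$. Let $\Omega$ be the component of the complement of $\overline{U_I(x_1)}$ which contains $C(x_2)$. Its boundary is connected and contained in $H^{-1}(\partial I)$, so $u$ is constant on $\partial\Omega$. But both connected sets must meet $\partial\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (3)]
The first assertion is Proposition \ref{prop:V}. If a connected level set contains a disc, then $v=0$ on this disc. Any nonzero smooth function with compact support in the open disc belongs to $V$ and not to $H^1(\G)$.
\end{proof}

\subsection{Level sets with mass}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{th:main} (2)]
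Let $P$ be the orthogonal projection onto $L^2(\G)$. It commutes with multiplication by $\1_{M^c}$, so Proposition \ref{prop:V} gives
\begin{equation}\label{eq:offM}
u-Pu=0\quad\text{a.e. on }M^c,\qquad u\in V.
\end{equation}
Recall that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Thus $\nabla w=0$ a.e.\ on $M$ if $w\in H^1(\G)$, and $\nabla\psi=0$ a.e.\ on $M^c$ if $\psi\in H^1(\mu)$ vanishes on $M^c$. For such $w$ and $\psi$ we have $E(w,\psi)=0$.

Assume that $Z$ is associated to $\cE$ for every $g$. Comparing \eqref{eq:fdd} and \eqref{eq:laplace} for $N=1$, we get $PG_\la f=\cG_\la f$ for $f\in C_c(\G)$, hence for all $f\in L^2(\G)$. The function $\psi=G_\la f-\cG_\la f\in V$ is then orthogonal to $L^2(\G)$, and it vanishes on $M^c$ by \eqref{eq:offM}. Therefore
\[
E^\la(\psi,\psi)=\bra{f,\psi}-E(\cG_\la f,\psi)-\la\bra{\cG_\la f,\psi}=0,
\]
and $G_\la=\cG_\la$ on $L^2(\G)$.

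Let $u\in V$. By the Lax--Milgram theorem, there is $\tilde u\in H^1(\G)$ such that $E^\la(w,\tilde u)=E^\la(w,u)$ for all $w\in H^1(\G)$. With $w=\cG_\la f=G_\la f$, this reads $\bra{f,\tilde u}=\bra{f,u}$ for all $f\in L^2(\G)$. So $Pu=\tilde u$, and $P$ maps $V$ into $H^1(\G)$.

It follows that $|u-Pu|\in V$, and that $w=P|u-Pu|\in H^1(\G)$. By \eqref{eq:offM}, $w$ vanishes on $M^c$. Hence $\nabla w=0$ a.e.\ both on $M$ and on $M^c$, and $w$ is constant. The set $M^c$ contains almost every non-critical point, so $w=0$. Then $\bra{|u-Pu|,\chi_k}=\bra{w,\chi_k}=0$ for all $k$, and $u=Pu\in H^1(\G)$.
\end{proof}

\begin{example}\label{ex:flat}
Take $e=0$, $h=1$ and $H(x)=\eta(|x|)$, where $\eta$ is smooth, vanishes on $[0,1]$, has a positive derivative on $]1,\infty[$ and satisfies $\eta(r)=r$ for large $r$. All the assumptions of \cite{BvR} hold, and by Theorem \ref{th:main} the conclusion of \cite[Theorem 3.11]{BvR} fails. The reason is easy to see here. For every $\al$, $|Y|$ is the modulus of a planar Brownian motion, and $\pi(Y)$ can be identified with $\max(|Y|,1)$. Nothing is averaged inside the unit disc, whereas $\cE$ treats the disc as a single point.
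\end{example}

\subsection{Generator and gluing conditions}

This subsection is not needed for Theorem \ref{th:main}. It shows that $Z$ is the usual diffusion on a graph.

\begin{lemma}\label{lem:core}
Assume that the critical set of $H$ is negligible. Then the functions of $C_c(\G)\cap H^1(\G)$ which are locally constant near the critical levels are dense in $H^1(\G)$. In particular $\cE$ is regular.
\end{lemma}

\begin{proof}
Using the $\chi_k$, it is enough to approximate a compactly supported $u\in H^1(\G)$. Let $S$ be the set of critical values. It is closed, and $H^{-1}(S)$ is negligible by Sard's theorem and the coarea formula. Take smooth $\psi_j:\R\to[0,1]$ which vanish near $S$ and tend to $1$ outside $S$.

The curl of $\psi_j(H)\nabla u$ is $\psi_j'(H)\,v\cdot\nabla u=0$. So this field is the gradient of a function $u_j\in V=H^1(\G)$ which vanishes outside a fixed disc. Near $H^{-1}(S)$, $u_j$ is locally constant. Elsewhere it is locally an $H^1$ function of the single variable $H$, hence continuous. Finally $\nabla u_j\to\nabla u$ in $L^2$, and we conclude by Poincar\'e's inequality.
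\end{proof}

Assume now that $\G$ is a finite graph whose vertices have zero area. Thus finitely many connected level sets contain a critical point, and their complement is a finite union of annuli, foliated by closed curves $C_i(m)\subset\{H=m\}$, $m\in I_i$. We take $h=1$, write $u_i$ for the restriction of $u$ to the edge $I_i$, and set
\[
a_i(m)=\oint_{C_i(m)}|\nabla H|\,\dd l,\quad
b_i(m)=\oint_{C_i(m)}\frac{e\cdot\nabla H}{|\nabla H|}\,\dd l,\quad
d_i(m)=\oint_{C_i(m)}\frac{\dd l}{|\nabla H|}.
\]
Let $J_+(O)$ and $J_-(O)$ be the sets of edges which leave the vertex $O$ upwards and downwards, and let $\cL$ be the generator of $(T_t)$.

\begin{proposition}
Let $u\in H^1(\G)$ and $f\in L^2(\G)$. Then $u$ is in the domain of $\cL$, with $\cL u=f$, if and only if $\e(a_iu_i')'=b_iu_i'+d_if_i$ in the sense of distributions on each edge and, at each vertex $O$,
\begin{equation}\label{eq:glue}
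\sum_{i\in J_+(O)}\lim_{m\to H(O)}a_iu_i'=\sum_{i\in J_-(O)}\lim_{m\to H(O)}a_iu_i' .
\end{equation}
\end{proposition}

\begin{proof}
The relation $\cL u=f$ means that $\cE(u,w)+\bra{f,w}=0$ for all $w\in H^1(\G)$. By Lemma \ref{lem:core}, we may take $w$ compactly supported and constant near each vertex. By the coarea formula,
\[
\cE(u,w)+\bra{f,w}=\sum_i\int_{I_i}\big(\e a_iu_i'w_i'+(b_iu_i'+d_if_i)w_i\big)\dd m .
\]
Test functions supported in an edge give the differential equation. Its right-hand side is integrable up to the vertices, since $e\cdot\nabla u+f$ is locally integrable on $\R^2$, so the limits in \eqref{eq:glue} exist. An integration by parts then leaves only the boundary terms, and the values $w(O)$ are arbitrary.
\end{proof}

By the divergence theorem, $a_i'=\oint_{C_i(m)}\Delta H\,\dd l/|\nabla H|$. On each edge, the coefficients of $u''$ and $u'$ in $\cL u$ are therefore the time averages of $\e|\nabla H|^2$ and of $\e\Delta H-e\cdot\nabla H$ along the orbit. These are the operator and the gluing conditions of \cite{FW12}, and of \cite[Theorem 4.1]{BvR} at vertices without mass.

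\section{Generalization}\label{sec:general}

The dimension plays no role in Sections \ref{sec:setting} and \ref{sec:conv}. Consider in $\R^d$ the equation
\begin{equation}\label{eq:sde2}
\dd Y_t=\frac1\al v(Y_t)\,\dd t+b(Y_t)\,\dd t+\sqrt{2\e}\,\sigma(Y_t)\,\dd B_t,
\end{equation}
with first integrals $H=(H_1,\dots,H_m)$. Let $\G$ be the space of connected level sets of $H$.

\begin{assumption}\label{ass2}
The coefficients $v,b,\sigma$ are bounded and Lipschitz, and $a=\sigma\sigma^*$ is uniformly elliptic. The function $h$ is $C^1$ and positive, $\nabla\cdot(hv)=0$, and $F=-b+\e h^{-1}\nabla\cdot(ha)$ is bounded. The map $H$ is $C^2$ and proper, and $v\cdot\nabla H_i=0$ for all $i$. Some function $\phi_0$ on $\G$ is $C^2$ on $\R^d$, has bounded first and second derivatives, and tends to $+\infty$ at infinity.
\end{assumption}

The last condition holds if each $H_i$ is bounded below and has bounded second derivatives: take $\phi_0^2=1+\sum_i(H_i-\inf H_i)$. Bounds of this kind on $H$ and $F$ are not listed in \cite[Assumptions 5.1]{BvR}, but the proofs there use them. We now set $E(u,w)=\int(\e\,a\nabla u\cdot\nabla w+(F\cdot\nabla u)w)\,\dd\mu$, and define $V$, $G_\la$, $\cE$, $g_n$ and $Z^n$ as before.

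\begin{theorem}
Under Assumptions \ref{ass2}, $Z^n$ converges in law in $C(\R_+;\G)$ to the process characterized by \eqref{eq:laplace}, with $\la_0$ large enough. If $V=H^1(\G)$, this process is associated to $\cE$. This is the case if every flow-invariant function of $L^2(\mu)$ belongs to $L^2(\G)$.
\end{theorem}

\begin{proof}
In \eqref{eq:sep} and Lemma \ref{lem:embed}, replace intervals by boxes of $\R^m$. Equations \eqref{eq:skew} and \eqref{eq:ibp} hold for \eqref{eq:sde2}, and \eqref{eq:coercive} holds with $\e$ multiplied by the ellipticity constant of $a$. The proofs of Section \ref{sec:conv} then apply unchanged.

For the last assertion, let $u\in V$ and $w\in C^1_c$. By \eqref{eq:skew},
\[
\frac{\dd}{\dd t}\bra{u,w\circ\theta_t}=\bra{u,v\cdot\nabla(w\circ\theta_t)}=0,
\]
so $u$ is invariant under the flow.
\end{proof}

This is \cite[Theorem 5.5]{BvR} with an added ergodicity hypothesis, of the same nature as the one in \cite{BR}. Some such hypothesis is needed, since Example \ref{ex:flat} also satisfies the assumptions of that theorem.

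\end{document}
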